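# Uncertainty of state variables and parameters in long delay reconstructions reduced by homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainties that Parlitz, Schumann-Bischoff, and Luther derived from the Jacobian matrix of the delay coordinates map are analyzed for large reconstruction dimension $D$. Tangencies of stable and unstable manifolds are shown to make the uncertainty of model parameters decay faster than $D^{-1/2}$. For a filtered Hénon map, at a set of parameters of positive measure, the uncertainties of both Hénon parameters are almost surely at most $D^{-1+\epsilon}$. The state obeys the same bound if logarithmically many backward delays are included, whereas with forward delays alone its uncertainty stays bounded away from zero. The exact asymptotic uncertainty of the filter parameter is also obtained.

> **Averaging noisy measurements normally improves an estimate by the square root of their number. The same limit applies to the parameters of a uniformly hyperbolic chaotic system, because a change of parameters can be hidden by a comparable displacement of the trajectory. Attractors like that of the Hénon map, however, contain folds, and near a fold the required displacement is large. We prove that a typical trajectory comes close enough to the folds to break the square root law, and we determine how many past measurements are needed to pass this gain on to the state.**

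## I. INTRODUCTION

When a dynamical model is fitted to a time series $s(n)$, the unknowns are the state $\mathbf x$, the parameters $\mathbf p$ of the dynamics, and the parameters $\mathbf q$ of the measurement. Whether the data determine them locally is decided by a rank condition [1], which Letellier, Aguirre, and Maquet [2] turned into a quantitative index. Parlitz, Schumann-Bischoff, and Luther [3] used delay coordinates [4],

$$G(\mathbf x,\mathbf p,\mathbf q)=\big(s(-D_-),\dots,s(D_+)\big),\qquad D=1+D_-+D_+ ,$$

and assigned to the $j$-th unknown the *uncertainty*

$$\nu_j=\sqrt{[(DG^{tr}DG)^{-1}]_{jj}}=\sup\{|\omega_j|:\ |DG\,\boldsymbol\omega|\le1\}.\tag{1}$$

For independent Gaussian errors of standard deviation $\rho$, the product $\rho\nu_j$ is the Cramér–Rao bound. They evaluated (1) numerically and found that mixed windows, with $D_\pm>0$, perform best. They suggested that the reason lies in the directions belonging to positive and negative Lyapunov exponents.

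Long windows have been studied in orbit determination. Spoto and Milani [5] observed for the standard map that exponential decay of the uncertainty becomes polynomial once a parameter is unknown. Marò and Bonanno [6] proved for hyperbolic maps that the decay is exponential without an unknown parameter and subexponential with one. Bertozzi and Bonanno [7] showed that, under uniform hyperbolicity conditions, the longest axis of the confidence ellipsoid shrinks no faster than $D^{-1/2}$.

There is also evidence for faster decay. Horbelt and Timmer [8] reported superior scaling laws, for the logistic map among others. Hung [9] recognized that a few sensitive stretches of a time series carry most of the information about a parameter, and supported this by results on interval maps and by simulations. To our knowledge, no rate faster than $D^{-1/2}$ has been proved for the parameters of an invertible chaotic map.

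In the following we prove such rates for almost every trajectory, with a scalar observable and with all three kinds of unknowns estimated together. We also prove the advantage of mixed windows in quantitative form.

## II. LONG DELAY WINDOWS AND UNCERTAINTY

### A. Estimating all unknowns of a filtered Hénon map

We begin with the main example of Ref. [3],

$$x_1(n+1)=1-ax_1^2(n)+bx_2(n),\quad x_2(n+1)=x_1(n),\quad s(n)=x_1(n)+cx_2(n),\tag{2}$$

where $x_1,x_2,a,b,c$ are all unknown. Typical states are described by an SRB measure $\mu$, an invariant probability measure with a positive Lyapunov exponent and with densities along unstable manifolds. Its exponents are $\lambda_1>0>\lambda_2$. We write $\nu_{\mathbf x}$ for the largest uncertainty of a state variable, and

$$r(\epsilon)=e^{-(\lambda_1+\epsilon)D_+}+e^{-(|\lambda_2|+\epsilon)D_-}.$$

**Theorem 1.** *There is a set of parameters $(a,b)$ of positive Lebesgue measure for which the attractor of (2) carries an ergodic SRB measure, and for which every such measure $\mu$ has the following property. Let $-c$ not be an eigenvalue of a fixed point, which excludes four values of $c$. For $\mu$-almost every state and every $\epsilon>0$ there is a constant $C$ such that, for all $D_\pm\ge0$ with $D$ large,*

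$$\nu_a,\ \nu_b\le D^{-1+\epsilon},\qquad C^{-1}r(\epsilon)\le\nu_{\mathbf x}\le C\big(r(-\epsilon)+D^{-1+\epsilon}\big).$$

*Moreover, $D\nu_c^2\to1/\int x_2^2\,d\mu$ as $D\to\infty$.*

Thus purely forward and purely backward windows never drive $\nu_{\mathbf x}$ to zero. With $D_-=\lceil\log D/|\lambda_2|\rceil$ backward steps one obtains $\nu_{\mathbf x}\le D^{-1+o(1)}$, and a fixed smaller fraction of this number does not suffice. The filter parameter is asymptotically as well determined as if the trajectory were known.

The parameters are those near $(2,0)$ constructed by Wang and Young [10], following Benedicks and Carleson [11]. The proof is given in Sec. II G, after the general case.

### B. Test sequences and the general estimation problem

Let $\mathbf x_{n+1}=g(\mathbf x_n,\mathbf p)$ and $s(n)=h(\mathbf x_n,\mathbf q)$ be smooth, with $\mathbf x\in\mathbb R^M$ and $\mathbf p\in\mathbb R^P$. At the true parameters, let $g$ be a diffeomorphism near a compact invariant set $\mathcal K$. Let $\mu$ be an ergodic SRB measure on $\mathcal K$ with exponents $\lambda_1>0>\lambda_2\ge\dots\ge\lambda_M$. Almost every unstable manifold $W^u(\mathbf x)$ is then a smooth curve in $\mathcal K$. We assume:

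* **(O)** For some $k$, the $k$-dimensional delay coordinates map with *known* parameters is an immersion at every point of $\mathcal K$.
* **(I)** The matrix $\mathcal I=\int\nabla_qh^{tr}\,\nabla_qh\,d\mu$ is positive definite. This is void if $\mathbf q$ is absent.

Positive constants $C$ and $\gamma$ may change from line to line. A set is *non-null* if it is not contained in a set of $\mu$-measure zero.

Along an orbit put $A_n=D_xg(\mathbf x_n)$, $B_n=D_pg(\mathbf x_n)$, and $\Phi(n,k)=D_xg^{n-k}(\mathbf x_k)$. For $\boldsymbol\omega=(\mathbf v_0,\delta\mathbf p,\delta\mathbf q)$, the components of $DG\,\boldsymbol\omega$ are

$$\delta s_n=\nabla_xh(\mathbf x_n)\mathbf v_n+\nabla_qh(\mathbf x_n)\delta\mathbf q,\qquad\text{where}\quad\mathbf v_{n+1}=A_n\mathbf v_n+B_n\delta\mathbf p.\tag{3}$$

A *test sequence* is a finitely supported sequence of row vectors $\eta_n$. Its defect and gain are

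$$\operatorname{def}\eta=\sum_n|\eta_n-\eta_{n+1}A_n|,\qquad\operatorname{gain}\eta=\sum_n\eta_{n+1}B_n .$$

Summation by parts in (3) gives

$$|(\operatorname{gain}\eta)\,\delta\mathbf p|=\Big|\sum_n(\eta_n-\eta_{n+1}A_n)\mathbf v_n\Big|\le(\operatorname{def}\eta)\max|\mathbf v_n|,\tag{4}$$

where the maximum is over the times that occur in the sum. If the same sequence is used along two orbits $\mathbf y_n$ and $\mathbf z_n$, its defects and its gains differ by at most

$$C\sum_n|\eta_{n+1}|\,|\mathbf y_n-\mathbf z_n|.\tag{5}$$

An *adjoint solution* is a sequence with $\xi_n=\xi_{n+1}A_n$. Our test sequences will be truncations of decaying adjoint solutions, whose gain is the Melnikov sum of homoclinic bifurcation theory [12].

Given a row vector $\Delta\in\mathbb R^P$, let $E(\theta,\kappa)$ be the set of points of $\mathcal K$ whose orbit admits a test sequence supported in $|n|\le\log^2\theta$ with

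$$|\eta_n|\le1/\theta,\qquad\operatorname{def}\eta<\theta,\qquad|\operatorname{gain}\eta-\Delta|<\kappa .$$

**Definition.** $\Delta$ is *resolved with exponent $d$* if the following holds for all $\kappa>0$ and $d'>d$. For a non-null set of $\mathbf x$, the curve $W^u(\mathbf x)$ contains a compact arc $\Gamma$ such that $\Gamma\cap E(\theta,\kappa)$ has length at least $\theta^{d'}$ for all small $\theta$.

Sections II E and II F derive this property from tangencies.

**Theorem 2.** *Assume (O) and (I), and let $P$ linearly independent vectors be resolved with exponent $d\in[1,2)$. For $\mu$-almost every state and every $\epsilon>0$ there is $C$ such that, for all $D_\pm\ge0$ with $D$ large, $DG$ has full rank and*

$$\nu_{p_j}\le D^{-1/d+\epsilon},\qquad C^{-1}r(\epsilon)\le\nu_{\mathbf x}\le C\big(r(-\epsilon)+D^{-1/d+\epsilon}\big).$$

*Moreover, $D\nu_{q_j}^2\to[\mathcal I^{-1}]_{jj}$ as $D\to\infty$.*

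### C. Recurrence along the time series

We first show that typical orbits contain good test sequences. No mixing assumption is needed.

**Lemma.** *Let $\Delta$ be resolved with exponent $d$, let $\kappa>0$ and $d'>d$, and put $\theta_N=N^{-1/d'}$. For almost every $\mathbf x$ and all large $N=2^i$, each of the time intervals $[0,3N]$ and $[-3N,0]$ contains all terms of a test sequence with defect below $2\theta_N$ and gain within $2\kappa$ of $\Delta$.*

*Proof.* By Ledrappier, Strelcyn, and Young [13], there is a measurable partition $\zeta$ with the following properties almost everywhere. The atom $\zeta(\mathbf x)$ is a bounded neighborhood of $\mathbf x$ in $W^u(\mathbf x)$, one has $\zeta(g\mathbf x)\subset g\zeta(\mathbf x)$, and the conditional measure $\mu_{\mathbf x}$ on the atom has a continuous positive density with respect to arclength. The partitions $g^n\zeta$ share these properties. By recurrence, every compact arc of $W^u(\mathbf x)$ lies in $(g^n\zeta)(\mathbf x)$ for some $n$.

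Fix $d''\in(d,d')$ and write $E=E(\theta_N,\kappa)$. After replacing $\zeta$ by a suitable $g^n\zeta$, we obtain a union $Y$ of atoms with $\mu(Y)>0$ on which, uniformly,

$$\mu_{\mathbf x}(E)\ge\theta_N^{d''}\quad(N=2^i\ge N_0),\qquad\operatorname{diam}g^{-j}\zeta(\mathbf x)\le Ce^{-\gamma j}\quad(j\ge0).$$

Let $E^+$ be defined like $E$, with the bounds on defect and gain doubled. By (5) and the Lipschitz continuity of $g^{\pm1}$, there is $j_0=O(\log^2N)$ such that all points of $\mathcal K$ within $Ce^{-\gamma j_0}$ of $E$ belong to $E^+$.

The $\sigma$-algebras $\mathcal F_n$ generated by $\zeta(\mathbf x_n)$ increase with $n$. Let $t_1\ge0$ be the first visit to $Y$, and let $t_{l+1}$ be the first visit at or after $t_l+j_0$. These are stopping times. Consider

$$H_l=\{\mu(\mathbf x_{t_l}\in E\mid\mathcal F_{t_{l+1}})>0\}.$$

This event is $\mathcal F_{t_{l+1}}$-measurable and contains $\{\mathbf x_{t_l}\in E\}$ up to a null set. Hence $\mu(H_l\mid\mathcal F_{t_l})\ge\theta_N^{d''}$, and the probability that none of $H_1,\dots,H_J$ occurs is at most $\exp(-J\theta_N^{d''})$. On $H_l$, the set $g^{-(t_{l+1}-t_l)}\zeta(\mathbf x_{t_{l+1}})$ contains $\mathbf x_{t_l}$ and meets $E$, so $\mathbf x_{t_l}\in E^+$.

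Take $J=\lfloor\mu(Y)N/(2j_0)\rfloor$. If $[0,N)$ contains at least $\mu(Y)N/2$ visits to $Y$, then $t_J<N$. The probability of that many visits to $Y$ and none to $E^+$ is therefore at most $\exp(-N^\gamma)$ for large $N$. By invariance, the same bound holds for $[N,2N)$ and $[-2N,-N)$.

By Birkhoff's theorem, these two intervals eventually contain the required number of visits to $Y$. By the Borel–Cantelli lemma, they eventually contain visits to $E^+$. The corresponding test sequences have length $O(\log^2N)$. ∎

### D. State and parameter estimation with mixed delay coordinates

*Proof of Theorem 2.* Let $|DG\,\boldsymbol\omega|\le1$, and let $V$ be the maximum of $|\mathbf v_n|$ over the window. Apply (O) to each block of $k$ consecutive observations, and use (3) for the last $k-1$ times. Since $\mathcal K$ is compact,

$$V\le C(1+|\delta\mathbf p|+|\delta\mathbf q|).$$

Fix $d'\in(d,2)$. Choose $\kappa$ so small that all matrices whose rows lie within $2\kappa$ of the $P$ resolved vectors have uniformly bounded inverses. The window contains $[0,3N]$ or $[-3N,0]$ for some $N=2^i>D/16$. The Lemma and (4) give $|\delta\mathbf p|\le CD^{-1/d'}V$. For large $D$ it follows that

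$$V\le C(1+|\delta\mathbf q|),\qquad|\delta\mathbf p|\le CD^{-1/d'}(1+|\delta\mathbf q|).\tag{6}$$

Let $\Pi_n^u$ and $\Pi_n^s$ be the projections onto the unstable and stable Oseledets spaces at $\mathbf x_n$. For $\ell_\pm\ge0$, Eq. (3) gives

$$\Pi_0^u\mathbf v_0=\Phi(0,\ell_+)\Pi^u_{\ell_+}\mathbf v_{\ell_+}-\sum_{0\le n<\ell_+}\Phi(0,n+1)\Pi^u_{n+1}B_n\delta\mathbf p,$$

$$\Pi_0^s\mathbf v_0=\Phi(0,-\ell_-)\Pi^s_{-\ell_-}\mathbf v_{-\ell_-}+\sum_{-\ell_-\le n<0}\Phi(0,n+1)\Pi^s_{n+1}B_n\delta\mathbf p .$$

By Oseledets' theorem the norms of the projections grow subexponentially. For small $\epsilon$ there is thus a measurable, almost everywhere finite function $L$ with

$$|\mathbf v_0|\le L(\mathbf x)\Big(|\delta\mathbf p|+e^{-(\lambda_1-\epsilon)\ell_+}|\mathbf v_{\ell_+}|+e^{-(|\lambda_2|-\epsilon)\ell_-}|\mathbf v_{-\ell_-}|\Big).\tag{7}$$

We now bound $\delta\mathbf q$. Let $\mathcal I_R$ be the integral in (I) restricted to $\{L\le R\}$, which is positive definite for large $R$. Consider the times $n$ with $L(\mathbf x_n)\le R$ that lie at least $\log^2D$ inside the window. At these times (6) and (7) give $|\mathbf v_n|\le CRD^{-1/d'}(1+|\delta\mathbf q|)$. Summing $\delta s_n^2$ over them and using Birkhoff's theorem, we find

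$$\big[D\,\delta\mathbf q^{tr}(\mathcal I_R+o(1))\,\delta\mathbf q\big]^{1/2}\le1+CRD^{1/2-1/d'}(1+|\delta\mathbf q|).$$

Since $d'<2$, this yields $|\delta\mathbf q|=O(D^{-1/2})$ and $\limsup D\nu_{q_j}^2\le[\mathcal I_R^{-1}]_{jj}$. Now let $R\to\infty$. The opposite inequality follows from variations with $\mathbf v_0=0$ and $\delta\mathbf p=0$, for which $|DG\,\boldsymbol\omega|^2=D\,\delta\mathbf q^{tr}(\mathcal I+o(1))\delta\mathbf q$.

As $\delta\mathbf q$ is bounded and $d'$ may be taken arbitrarily close to $d$, Eq. (6) proves the bound on $\nu_{p_j}$. Equation (7) with $\ell_\pm=D_\pm$ proves the upper bound on $\nu_{\mathbf x}$. All suprema in (1) are finite, so $DG$ has full rank.

Finally, take $\delta\mathbf p=0$, $\delta\mathbf q=0$, and a unit vector $\mathbf v_0$ in the Oseledets space of $\lambda_1$ or of $\lambda_2$. Then $|DG\,\boldsymbol\omega|$ is at most $Ce^{(\lambda_1+\epsilon)D_+}$ or $Ce^{(|\lambda_2|+\epsilon)D_-}$, respectively. This proves the lower bound on $\nu_{\mathbf x}$. ∎

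### E. Tangencies in the plane

Let $M=2$ and $|\det D_xg|\le1$ on $\mathcal K$. For $\mathbf z\in W^u(\mathbf x)$, let $\mathbf e_0$ be the unit tangent and let $\xi_n$ be a nonzero adjoint solution with $\xi_0\mathbf e_0=0$. Choose $\mathbf u_0$ with $\xi_0\mathbf u_0=1$, and put

$$\mathbf e_n=\Phi(n,0)\mathbf e_0,\quad\mathbf u_n=\Phi(n,0)\mathbf u_0,\quad U_n=|\mathbf u_n|,\quad J_n=|\det\Phi(n,0)|.$$

In the plane, an adjoint solution that annihilates a tangent solution $\mathbf t_n$ has norm proportional to $|\mathbf t_n|/J_n$. In particular $|\xi_n|=|\xi_0||\mathbf e_n|/J_n$, which decays exponentially as $n\to-\infty$. We call $\mathbf z$ *critical* if $\xi_n$ also decays exponentially as $n\to+\infty$, and then set

$$\Delta(\mathbf z)=\sum_{n\in\mathbb Z}\xi_{n+1}B_n.\tag{8}$$

For $m\ge0$, define $\hat\xi_n=U_m^{-2}\mathbf u_m^{tr}\Phi(m,n)$. The difference $\xi_n-\hat\xi_n$ is an adjoint solution annihilating $\mathbf u_n$. At $n=m$ it is the component of $\xi_m$ orthogonal to $\mathbf u_m$. Hence

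$$|\hat\xi_m|=\frac1{U_m},\qquad|\xi_n-\hat\xi_n|\le|\xi_m|\,\frac{J_mU_n}{J_nU_m}.\tag{9}$$

**Proposition 1.** *Let $S\subset\mathbb R^P$ be compact. If, for a non-null set of $\mathbf x$, the curve $W^u(\mathbf x)$ contains a critical point with $\Delta(\mathbf z)\in S$, then some $\Delta\in S$ is resolved with exponent $1$.*

The proof adapts a distortion argument known from interval maps [14].

*Proof.* By compactness there is $\Delta\in S$ every neighborhood of which contains $\Delta(\mathbf z)$ for a non-null set of $\mathbf x$. It therefore suffices to fix a critical point $\mathbf z$ and to show the following. Every $\mathbf y\in W^u(\mathbf x)$ within arclength $\vartheta$ of $\mathbf z$ has a bounded test sequence of length $O(|\log\vartheta|)$, defect $O(\vartheta)$, and gain $\Delta(\mathbf z)+o(1)$, uniformly as $\vartheta\to0$.

By rescaling we may take $|\xi_0|=1$ and $\mathbf u_0=\xi_0^{tr}$. The basis dual to $(\mathbf u_n,\mathbf e_n)$ is $(\xi_n,\xi_n')$, with $|\xi_n'|=U_n/J_n$. Since $\Phi(n,k)=\mathbf u_n\xi_k+\mathbf e_n\xi_k'$ and $J_n$ is nonincreasing,

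$$\|\Phi(n,k)\|\le U_n|\xi_k|+|\xi_n|U_k\qquad(0\le k\le n).\tag{10}$$

Let $\epsilon_0$ be a small constant, and let $m$ be the first time with $U_m\ge\epsilon_0/\vartheta$. Because $U_n\ge1/|\xi_n|$, we have $m=O(|\log\vartheta|)$. Also $m\to\infty$ as $\vartheta\to0$, and $U_n\le C\epsilon_0/\vartheta$ for $0\le n\le m$.

The deviation $\mathbf w_n=\mathbf y_n-\mathbf z_n$ satisfies

$$\mathbf w_n=\Phi(n,0)\mathbf w_0+\sum_{0\le k<n}\Phi(n,k+1)\,O(|\mathbf w_k|^2),\tag{11}$$

with $\mathbf w_0=t\mathbf e_0+O(\vartheta^2)$ and $|t|\le\vartheta$. The quantities $|\mathbf e_n|$, $\sum_k|\xi_k|$, and $n|\xi_n|$ are bounded for $n\geq0$. So (10) gives, for $0\le n\le m$,

$$|\mathbf w_n|\le C_0\vartheta+C_0\epsilon_0\vartheta^{-1}\max_{0\le k<n}|\mathbf w_k|^2,$$

with $C_0$ independent of $\epsilon_0$. If $4C_0^2\epsilon_0\le1$, induction yields $|\mathbf w_n|\le2C_0\vartheta$. For $n<0$ we have $|\mathbf w_n|\le C\vartheta$, because $\mathbf y$ and $\mathbf z$ lie on the same unstable manifold.

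Choose $\ell=O(|\log\vartheta|)$ with $|\xi_{-\ell}|\le\vartheta$. Put $\eta_n=\xi_n$ for $-\ell\le n<0$, $\eta_n=\hat\xi_n$ for $0\le n\le m$, and $\eta_n=0$ otherwise. By (9),

$$|\hat\xi_0-\xi_0|=O(\vartheta),\qquad|\hat\xi_m|=O(\vartheta),\qquad\sum_{n=0}^m|\hat\xi_n-\xi_n|\le(m+1)|\xi_m|\to0 .$$

Along the orbit of $\mathbf z$, the defect therefore consists of three terms of size $O(\vartheta)$, and the gain tends to $\Delta(\mathbf z)$. Passing to the orbit of $\mathbf y$ changes both by $O(\vartheta)$, according to (5). ∎

Different folds give independent information, so the number of parameters is not limited.

**Corollary.** *If $W^u(\mathbf x)$ contains a critical point for a non-null set of $\mathbf x$, then for every $P$ there is an open and dense set of matrix fields $B=D_pg$ for which $P$ independent vectors are resolved with exponent $1$.*

*Proof.* Let $\mathcal N$ be the space of smooth vector fields $X$ with $\sum_n\xi_{n+1}X(\mathbf z_n)=0$ at all critical points of almost every unstable manifold. It is closed under uniform convergence on $\mathcal K$. By separability, one exceptional null set serves for all $X\in\mathcal N$.

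A single unstable manifold has measure zero, so infinitely many distinct critical orbits remain outside this set. Their functionals are atomic measures with disjoint sets of atoms, and hence independent. Thus $\mathcal N$ has infinite codimension. The fields $B$ whose columns are independent modulo $\mathcal N$ therefore form an open and dense set.

For such $B$ and any $\delta\mathbf p\ne0$, we have $\Delta(\mathbf z)\delta\mathbf p\neq0$ on a non-null set of unstable manifolds. Exhaust $\{\Delta:\Delta\,\delta\mathbf p\ne0\}$ by compact sets. Proposition 1 gives a resolved vector with $\Delta\,\delta\mathbf p\ne0$, so the resolved vectors span $\mathbb R^P$. ∎

### F. Tangencies of a hyperbolic set

A single tangency, of any order and in any dimension $M$, can already break the square root law.

**Proposition 2.** *Let $\Lambda$ be a transitive, locally maximal hyperbolic set with $\dim E^u=1$ and*

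$$\|Dg^n|_{E^u}\|\le Ce^{\alpha n},\qquad\|Dg^n|_{E^s}\|\le Ce^{-\beta n}\qquad(n\geq0).$$

*Suppose that $W^u(\mathbf x)$ crosses a stable manifold of $\Lambda$ transversally for a non-null set of $\mathbf x$. Let an unstable manifold of $\Lambda$ be tangent at $\mathbf z$ to a stable manifold of $\Lambda$, and let $\xi_0$ be normal to the latter. Then the vector (8) is resolved with exponent $d=1+\alpha/\beta$.*

*Proof.* Fix $\alpha'>\alpha$ and $0<\beta'<\beta$. In an adapted norm, take small boxes $\mathcal B(\mathbf o)$ around the points $\mathbf o\in\Lambda$, with coordinates $(u,\sigma)\in E^u\oplus E^s$. A *graph* is a 1-Lipschitz graph over the full $u$-side of a box. We use the standard cone estimates [15, Chap. 6]:

* The image of a graph in $\mathcal B(\mathbf o)$ contains a graph in $\mathcal B(g\mathbf o)$, and $u$-distances along it grow by a factor of at most $e^{\alpha'}$.
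* For the difference of two orbits in the boxes, the condition $|u|\ge|\sigma|$ persists in forward time, and $|u|$ then increases. Until it holds, $|\sigma|$ contracts by $e^{-\beta'}$ per step.

Let $\Gamma\subset W^u(\mathbf x)$ be a compact arc with a transversal crossing. It also crosses the stable manifold of a point whose forward orbit is dense in $\Lambda$. By the inclination lemma and compactness, there is $n_1$ such that every box contains a graph in some $g^i\Gamma$ with $i\le n_1$.

Replacing $\mathbf z$ by a preimage, we may assume that $\mathbf z_j$ lies well inside $\mathcal B(\mathbf o_j)$ for all $j\le0$, where $\mathbf o_j$ is an orbit in $\Lambda$. Since $\xi_j$ annihilates the unstable tangent, its norm is governed by the contraction on $E^s$. Thus $|\xi_j|\le Ce^{\beta'j}$ for $j\le0$.

Given a small $\vartheta$, put $n=\lceil|\log\vartheta|/\beta'\rceil$ and iterate a graph from $\mathcal B(\mathbf o_{-n})$ to $\mathcal B(\mathbf o_0)$. Consider the points $\mathbf y$ of the final graph whose $u$-coordinate is within $\vartheta$ of that of $\mathbf z$. Their preimages in $\Gamma$ have length at least

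$$C^{-1}\vartheta e^{-\alpha'n}\ge C^{-1}\vartheta^{1+\alpha'/\beta'}.$$

The cone estimates give $|\mathbf w_j|\le C(e^{-\beta'(n+j)}+\vartheta)$ for $-n\le j\le0$, where $\mathbf w_j=\mathbf y_j-\mathbf z_j$. Hence $|\xi_j||\mathbf w_j|\le C\vartheta$ at these times.

The forward orbit of $\mathbf z$ is uniformly hyperbolic with one expanding direction. Therefore, for $0\le k\le j$,

$$\|\Phi(j,k)\|\le C|\xi_k|/|\xi_j|,\qquad|\xi_j|\le Ce^{-\gamma(j-k)}|\xi_k|.$$

Let $m\geq0$ be the first time with $|\xi_m|\le\vartheta/\epsilon_0$. By (11), the numbers $a_j=|\xi_j||\mathbf w_j|$ satisfy

$$a_j\le C_0\vartheta+C_0\sum_{0\le k<j}\frac{a_k^2}{|\xi_k|},\qquad\sum_{0\le k<m}\frac1{|\xi_k|}\le\frac{C\epsilon_0}{\vartheta}.$$

For a small fixed $\epsilon_0$, induction gives $a_j\le2C_0\vartheta$ up to time $m$.

Truncate $\xi$ to $-n<j\le m$. By (5), along the orbit of $\mathbf y$ this test sequence has defect $O(\vartheta|\log\vartheta|)$ and gain $\Delta(\mathbf z)+o(1)$. Its length is $O(|\log\vartheta|)$. Letting $\alpha'\to\alpha$ and $\beta'\to\beta$ completes the proof. ∎

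For one parameter, $\Delta(\mathbf z)\ne0$ says that the tangency is unfolded with nonzero speed. If also $\alpha<\beta$, Theorem 2 gives a rate faster than $D^{-1/2}$. Such tangencies can persist on open sets of parameters [16]. For a dissipative saddle in the plane with exponents $\lambda^u$ and $\lambda^s$, the exponent is $d=1+\lambda^u/|\lambda^s|<2$. This is the expression for the pointwise dimension at a saddle used by Grebogi, Ott, and Yorke [17].

### G. Parameter estimation for the Hénon map

In the coordinates $x=x_1$, $y=bx_2$, with $b>0$ fixed at its true value, the map (2) becomes $T(x,y)=(1-ax^2+y,bx)$. Wang and Young [10] prove the following in their theorems on the critical set, on hyperbolic behavior, and on SRB measures. The statements hold for a set of $(a,b)$ that has positive measure in every neighborhood of $(2,0)$, and the constants $K,c_0,\delta_0,\rho_0$ do not depend on $(a,b)$. Here $R_0$ is a trapping region, $R_k=T^kR_0$, and $\Omega=\bigcap R_k$ is the attractor.

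* **(W1)** There are nested regions $Q^{(k)}$, beginning with $Q^{(0)}=R_0\cap\{|x|<\delta_0\}$. Each is bounded by two vertical segments and two nearly horizontal pieces of $\partial R_k$ with uniformly bounded curvature. These pieces have length about $\min(2\delta_0,\rho_0^k)$, with $\rho_0<1$, and distance $O(b^{k/2})$. Each component of $Q^{(k-1)}\cap R_k$ lies between two such curves stretching across $Q^{(k-1)}$, and contains exactly one $Q^{(k)}$.
* **(W2)** Each horizontal boundary of a $Q^{(k)}$ contains a point, with unit tangent $\mathbf e_0$, at which $|DT^n(0,1)^{tr}|\ge K^{-1}e^{c_0n}$ and $|DT^n\mathbf e_0|\le(Kb)^n$ for all $n>0$.
* **(W3)** Every orbit of period $n$ in $\Omega$ has a multiplier of modulus at least $K^{-1}e^{c_0n/3}$, and $\Omega$ carries an SRB measure.

*Proof of Theorem 1.* Take such parameters sufficiently close to $(2,0)$, and let $\mu$ be an ergodic SRB measure on $\mathcal K=\Omega$. On $\Omega$ we have $|x|\le1+o(1)$, $|y|\le2b$, and $\|DT\|\le5$.

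*Step 1: observability.* Condition (I) holds because $\int x_2^2\,d\mu>0$. To check (O) with $k=4$, let $v(n)$ be the variation of $x(n)$ for known parameters, so that

$$v(n+1)=-2ax(n)v(n)+bv(n-1).$$

Suppose that $v(n)+cv(n-1)=0$ for $n=0,\dots,3$. If $c=0$, then $v\equiv0$. If $c\neq0$ and $v\not\equiv0$, the recursion gives $c^2=2acx(n)+b$ for $n=0,1,2$. Then $x(0)=x(1)=x(2)$, so the orbit is a fixed point with eigenvalue $-c$. This case was excluded.

*Step 2: unstable manifolds are long.* The measure $\mu$ is approximated by periodic orbits of increasing period [15, Supplement]. Upper semicontinuity of the top exponent and (W3) give $\lambda_1\ge c_0/3$. By the SRB property, the length of the iterates of an arc $\Gamma$ in a typical unstable manifold grows at least at this exponential rate.

Yomdin's local bound on volume growth [18] provides $\epsilon_1>0$, depending only on $c_0$ and on bounds for the derivatives of $T$, such that the rate is at most $c_0/4$ if all iterates have diameter at most $\epsilon_1$. Some iterate of $\Gamma$ therefore has diameter larger than $\epsilon_1$.

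A fixed iterate of $1-2x^2$ maps every subinterval of $[-1,1]$ of length $\epsilon_1/4$ onto $[-1,1]$. By continuity in $(a,b)$, a further iterate of $\Gamma$ connects $x<0.2$ with $x>0.8$. It thus meets the local stable manifold of the fixed point $\mathbf o\approx(1/2,0)$.

*Step 3: a transversal crossing.* Both curves are analytic, and $\Gamma$ is not contained in $W^s(\mathbf o)$, so their contact has finite order. We use the inclination lemma for this case (cf. Ref. [19]), which can be checked as follows.

Take coordinates $(u,\sigma)$ in a small box at $\mathbf o$, with $W^u=\{\sigma=0\}$ and $W^s=\{u=0\}$. On the arc, $\varrho=|u\,d\sigma/du|$ tends to zero at the contact point, since $u$ vanishes there to finite order. The off-diagonal entries of $DT$ satisfy $\partial u'/\partial\sigma=O(u)$ and $\partial\sigma'/\partial u=O(\sigma)$. While $\varrho$ is small, one iteration therefore gives

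$$\varrho'\le\tfrac12\varrho+C|u\sigma|,\qquad|u'\sigma'|\le\tfrac12|u\sigma| .$$

Hence pieces of the iterated arc converge in $C^1$ to a fundamental domain of $W^u(\mathbf o)$. Since $W^u(\mathbf o)$ crosses $W^s(\mathbf o)$ transversally near $x=-1/2$, so does an iterate of $\Gamma$.

*Step 4: two families of critical points.* The curve $W^u(\mathbf o)$ contains two nearly horizontal arcs over $|x|\le\delta_0$ whose backward orbits are close to the following ones:

$$x(-1)=\pm\sqrt{(1-x(0))/2},\qquad x(-j-1)=\sqrt{(1-x(-j))/2}\quad(j\ge1).$$

For small $\delta_0$ these orbits stay in $|x|>1/10$. There $DT$ maps nearly horizontal unit vectors to vectors of length at least $1/3$ and slope $O(b)$.

By the inclination lemma, for large $N$ the curve $T^N\Gamma$ contains arcs $\Gamma^\pm$ that are $C^1$-close to these two. Their backward orbits stay in $|x|>1/10$, with nearly horizontal tangents, for $N-n_0$ steps, where $n_0$ is independent of $N$. At any point of $\Gamma^\pm$, normalize $\xi_0=(O(b),1)$. Then

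$$|\xi_{-j}|=|\xi_0|\,b^j|\mathbf e_{-j}|\le2(3b)^j\qquad(1\le j\le N-n_0).$$

The remaining terms sum to at most $C_\Gamma(3b)^{N-n_0}$, because $\Gamma$ is a compact arc of an unstable manifold. For large $N$ we obtain

$$\sum_{j\ge1}|\xi_{-j}|\le7b.\tag{12}$$

The arcs $\Gamma^\pm$ lie in every $R_k$. By induction and (W1), each of them crosses a nested sequence of regions $Q^{(k)}$, which shrinks to a point $\mathbf z$. Inside $Q^{(k)}$, the slopes of the arc and of the horizontal boundaries differ by $O(b^{k/2}\rho_0^{-k}+\rho_0^k)$, which tends to zero. The inequalities (W2) therefore pass to $\mathbf z$ and the tangent of the arc.

In particular, $|\xi_m|\le2K^m$ at $\mathbf z$. Equation (9) with $\mathbf u_0=(0,1)^{tr}$ gives, for $0\le n\le m$,

$$|\xi_n|\le Ke^{-c_0m}\big(5^{m-n}+2(5K)^n(Kb)^{m-n}\big).$$

Choose $m=n+\lceil\tau n\rceil$, where $5^\tau=e^{c_0/2}$. For $b$ so small that $5K(Kb)^\tau\le1$, we find

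$$|\xi_n|\le7Ke^{-c_0n/2}\qquad(n\ge0).\tag{13}$$

Thus $\mathbf z$ is critical, with bounds that are uniform in $(a,b)$.

*Step 5: the two gains.* The adjoint solution has the form $\xi_n=(\psi_{n-1},\psi_n)$, with

$$\psi_0=1,\qquad\psi_{n-1}=-2ax(n)\psi_n+b\psi_{n+1}.$$

For $\mathbf p=(a,b)$ in (2), the vector (8) is

$$\Delta(\mathbf z)=\sum_n\psi_n\big(-x(n)^2,\ x(n-1)\big).$$

Let $(a,b)\to(2,0)$. By (12), the terms with $n<0$ vanish in the limit. The recursion at $n=0$ gives $x(0)\to0$. Consequently $x(-1)\to\pm1/\sqrt2$, $x(1)\to1$, and $x(n)\to-1$ for each $n\ge2$. The recursion then gives $\psi_n\to-4^{-n}$ for $n\ge1$. By (13) and dominated convergence,

$$\Delta(\mathbf z)\ \longrightarrow\ \Big(\frac13,\ \pm\frac1{\sqrt2}-\frac1{24}\Big),$$

uniformly in the choice of the arcs.

These two vectors are linearly independent. Surround them by closed balls so small that any pair of vectors, one from each ball, is independent. Steps 2–4 apply to almost every unstable manifold. Hence, for $(a,b)$ close enough to $(2,0)$, each ball contains the gain of a critical point for a non-null set of unstable manifolds. Proposition 1 provides two independent vectors resolved with exponent $1$, and Theorem 2 yields Theorem 1. ∎

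## III. CONCLUSION

We asked how the uncertainties of Ref. [3] behave when the delay window grows, and found different answers for the three kinds of unknowns. Parameters of the dynamics benefit from close passages near tangencies. Their uncertainty is at most $D^{-1+\epsilon}$ when typical unstable manifolds contain suitable critical points, and at most $D^{-1/d+\epsilon}$, with $d=1+\alpha/\beta<2$, when only unfolded tangencies of a hyperbolic set are available. The state shares this rate provided the window extends logarithmically far in both directions. Parameters of the measurement retain the square root law, with the constant that would apply if the trajectory were known. For the filtered Hénon map all hypotheses have been verified on a set of parameters of positive measure.

The proof also identifies the informative data. If the measurement function is known, $P$ segments of length $O(\log^2D)$ already give the stated bound on the parameters.

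Several questions remain open. We have not proved a matching lower bound for $\nu_a$ and $\nu_b$. Theorem 1 does not cover $(a,b)=(1.4,0.3)$, where the existence of a chaotic SRB measure is unproved, and flows are not treated. Finally, the uncertainty (1) describes the limit of small noise at fixed $D$, and we make no claim that an estimator attains these rates at a fixed noise level.
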